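\documentclass[10pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\g{\boldsymbol{\mathfrak{g}}}
\def\BK{\boldsymbol{K}}
\def\Wr{\operatorname{Wr}}
\def\Spec{\operatorname{Spec}}
\def\Sol{\operatorname{Sol}}
\def\RegSol{\operatorname{RegSol}}
\def\SingSol{\operatorname{SingSol}}
\def\PhysSol{\operatorname{PhysSol}}
\def\RegSolFam{\mathcal{R}\mathit{eg}\mathcal{S}\mathit{ol}}
\def\SingSolFam{\mathcal{S}\mathit{ing}\mathcal{S}\mathit{ol}}

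\begin{document}

\title[Logarithms and the Hydrogen Atom]{Logarithms and the Hidden Symmetries of the Hydrogen Atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Higson and Subag showed that the regular solutions of the Schr\"odinger equation for the hydrogen atom form an algebraic family of Harish-Chandra modules, that the physical states are its unitary Jantzen quotients, and that limiting absorption reproduces the intertwining operator behind the Jantzen filtration. We give short and self-contained proofs of these theorems. The main observation is that the intertwining operator sends a singular solution to its coefficient of $\log r$.
\end{abstract}

\maketitle

\section{Introduction}

Pauli, Fock and Bargmann traced the degeneracy of the energy levels of the hydrogen atom to symmetries other than rotations \cite{Pauli,Fock,Bargmann}. These are generated by the Runge-Lenz operators, whose commutators involve the energy, so that the symmetry algebra changes from $\mathfrak{so}(4)$ to $\mathfrak{so}(3,1)$ as the energy passes through zero. Higson and Subag \cite{HS}, following Subag's work in two dimensions \cite{Subag}, treated these algebras as the fibers of one algebraic family $\g$, in the sense of \cite{BHSa}. Their main theorem recovers the spectrum and the physical states from the representation theory of this family.

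In this paper we shall give a short proof of that theorem, and of the five others that accompany it in the introduction to \cite{HS}. No result of \cite{HS} will be assumed, and the only representation theory that we shall need is Schur's lemma and the theory of spherical harmonics.

Fix $\gamma>0$ and let $T=-\Delta-2\gamma/r$ be the rescaled Schr\"odinger operator on $\R^3\setminus\{0\}$. For $\lambda\in\C$ let $\Sol(\lambda)$ be the space of solutions of $T\psi=\lambda\psi$ that are finite under the action of $K=O(3)$. Those that are bounded near the origin form the space $\RegSol(\lambda)$ of \emph{regular solutions}, and the quotient is the space $\SingSol(\lambda)$ of \emph{singular solutions}. Normalizing solutions by their leading terms at the origin, one assembles these spaces into free modules $\RegSolFam$ and $\SingSolFam$ over the ring $\O$ of polynomials in $\lambda$.

\begin{theorem*}[See Section~\ref{sec-solutions}]
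The action of $\g$ by differential operators preserves $\RegSolFam$, and makes it an algebraic family of Harish-Chandra modules.
\end{theorem*}

The proof in \cite{HS} combines the structure of a spherical Hecke algebra, the generic irreducibility of the fibers, and an induction on angular momentum. A second proof, by hypergeometric identities, is sketched there. We shall simply note that $\RegSolFam$ consists of the solutions that are power series in $r$ with coefficients polynomial in $\lambda$, and that the Runge-Lenz operators preserve this property.

\begin{theorem*}[See Section~\ref{sec-solutions}]
The module $\SingSolFam$ is also an algebraic family of Harish-Chandra modules. The Wronskian pairs it nondegenerately with $\RegSolFam$, and identifies it with the $\theta$-twisted dual of $\RegSolFam$.
\end{theorem*}

In \cite{HS} this rests on a computation of the components of the Runge-Lenz operators and on the classification of the irreducible representations of $SL(2,\C)$. We shall obtain it from one integration by parts.

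\begin{theorem*}[See Section~\ref{sec-jantzen}]
There is a generically invertible intertwining operator $\A\colon\SingSolFam\to\RegSolFam$, and every intertwining operator between these families is a polynomial multiple of $\A$.
\end{theorem*}

Higson and Subag construct $\A$ by classifying spherical families of modules. Our main observation is that it can be written down directly: up to a constant,
\[
\A\varphi=\text{the coefficient of $\log r$ in $\varphi$}.
\]
This map commutes with $\g$ because the coefficients of the operators in $\g$ contain no logarithms. A two-term recursion shows that in angular momentum $\ell$ it is a positive multiple of $\prod_{n=1}^{\ell}(\gamma^2+n^2\lambda)$.

For real $\lambda$, the space $\PhysSol(\lambda)$ of \emph{physical solutions} consists of the regular solutions that tend to zero at infinity. The \emph{physical spectrum} is the set of real $\lambda$ for which this space is nonzero. The zeros and signs of the product above lead to the main theorem.

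\begin{theorem*}[See Section~\ref{sec-jantzen}]
Let $\lambda\in\C$. The fiber $\RegSol(\lambda)$ has a nonzero infinitesimally unitary Jantzen quotient if and only if $\lambda$ lies in the physical spectrum. In that case there is only one such quotient, and as a unitary module it is $\PhysSol(\lambda)$.
\end{theorem*}

The last two theorems, which we state together, concern scattering theory. Off the spectrum of $T$, each section $\varphi$ of $\SingSolFam$ has a unique representative $V_\lambda$ that belongs near infinity to the self-adjoint domain of $T$. These representatives are the families of \emph{Kodaira type}.

\begin{theorem*}[See Section~\ref{sec-absorption}]
For $\lambda>0$ the limits $V^{\pm}_\lambda=\lim_{\varepsilon\to0+}V_{\lambda\pm i\varepsilon}$ exist, and
\[
V^+_\lambda-V^-_\lambda=w(\lambda)\,(\A\varphi)_\lambda ,
\]
where $w(\lambda)$ is a nonzero Wronskian that does not depend on $\varphi$.
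\end{theorem*}

Here \cite{HS} appeals to Kodaira's asymptotic analysis \cite{Kodaira}. We shall apply Cauchy's theorem to an explicit integral. The classification of spherical families and the direct integral decomposition in \cite{HS} are separate results, which we neither use nor reprove.

Most of our tools are classical. The logarithmic term of the irregular Coulomb function, including the product above, is well known \cite[(33.14.11), (33.19.3)]{DLMF}. So are the power series treatment of bound states \cite[Sec.~36]{LL} and the Laplace integral of Section~\ref{sec-absorption} \cite[Ch.~XVI]{WW}. Writing a Wronskian as a volume integral with a cutoff is a standard device in scattering theory; compare the boundary pairing in \cite{Melrose}. The idea that the coefficient of a logarithm is an invariant operator is familiar from conformal geometry \cite{GJMS,GZ}. We have not seen it applied to the hidden symmetries.

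Two other lines of work are close to ours. The Runge-Lenz operators are known to act through the radial ladder operators of the factorization method \cite{IH,LHZ,Chua}. This offers another route to the first theorem, through explicit matrix coefficients, which our argument avoids. More recently, Bernstein and Subag have derived the spectrum from the minimal representation of $O(4,2)$ on a light cone \cite{BSa}, and have realized $\g$ inside the constant family with fiber $\mathfrak{so}(6,\C)$ \cite{BSb}. Their work is set in a different model of the atom, but our formula \eqref{eq-R} is in the same spirit, since on eigenfunctions it is linear in the energy.

\section{The Family of Hidden Symmetries}
\label{sec-symmetries}

In this section we shall fix notation and put the Runge-Lenz operators into a convenient form.

\subsection{The family of Harish-Chandra pairs}

On $\R^3_0=\R^3\setminus\{0\}$ write $r=|x|$ and $\omega=x/r$. Define
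\begin{equation}
\label{eq-generators}
L_1=x_2\partial_3-x_3\partial_2,
\qquad
R_1=i\bigl(L_3\partial_2-L_2\partial_3-\partial_1+\gamma\omega_1\bigr),
\end{equation}
and define $L_2,L_3,R_2,R_3$ by permuting the indices cyclically. It is classical that these six operators commute with $T$ and satisfy
\begin{equation}
\label{eq-relations}
[L_a,L_b]=-\varepsilon_{abc}L_c,\qquad
[L_a,R_b]=-\varepsilon_{abc}R_c,\qquad
[R_a,R_b]=\varepsilon_{abc}TL_c ;
\end{equation}
see \cite{Pauli} or \cite[Ch.~18]{Hall}. Their span over $\O=\C[T]$ is the Lie algebra $\g$. We identify $\O$ with the polynomials in the eigenvalue $\lambda$.

Following \cite{HS}, let $A\in K=O(3)$ act on $\R^3_0$ by $x\mapsto\det(A)^{-1}Ax$, so that $K$ acts by rotations. Together with the constant family $\BK$ whose fiber is the complexification of $K$, the algebra $\g$ forms a family of Harish-Chandra pairs.

An \emph{algebraic family of Harish-Chandra modules} for $(\g,\BK)$ is an $\O$-module with $\O$-linear actions of $K$ and $\g$, subject to two conditions. First, it is the direct sum of its $K$-isotypical parts, each of which is free of finite rank. Second, the action of $\g$ is $K$-equivariant, and the $L_j$ act by the derivative of the action of $K$. The second condition is automatic for actions on functions, so in our examples the only issue will be invariance under the operators $R_j$.

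\subsection{A formula for the Runge-Lenz operators}

Let $D=\sum x_j\partial_j=r\partial_r$ be the Euler operator. We write $X^t$ for the formal transpose of a differential operator with respect to Lebesgue measure, and $X^*=\overline{X^t}$ for its formal adjoint.

\begin{lemma}
For $j=1,2,3$,
\begin{equation}
\label{eq-R}
iR_j=\partial_jD+\gamma\omega_j+x_jT .
\end{equation}
Moreover $R_j^t=R_j$.
\end{lemma}

\begin{proof}
We have $L_3\partial_2-L_2\partial_3=x_1\Delta-D\partial_1$ and $(D+1)\partial_1=\partial_1D$. Hence $iR_1=\partial_1D-\gamma\omega_1-x_1\Delta$, and substituting $-\Delta=T+2\gamma/r$ gives \eqref{eq-R}. The last assertion follows from $(\partial_jD)^t=\partial_jD+2\partial_j$ and $(x_jT)^t=x_jT-2\partial_j$.
\end{proof}

Since $T^t=T$ and $L_j^t=-L_j$, the formula $\theta(X)=-X^t$ defines an $\O$-linear involution of $\g$ that fixes each $L_j$ and negates each $R_j$. This is the Cartan involution of \cite{HS}.

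\section{Regular and Singular Solutions}
\label{sec-solutions}

In this section we shall show that the regular and singular solutions form algebraic families that are dual to one another.

\subsection{The radial equation}

Let $W_\ell$ be the space of spherical harmonics of degree $\ell$. The spaces $W_\ell$ are inequivalent irreducible representations of $K$, and their sum is the space of $K$-finite functions on $S^2$, or equivalently of polynomial functions on $S^2$. If $0\ne Y\in W_\ell$, then $f(r)Y(\omega)$ belongs to $\Sol(\lambda)$ exactly when
\begin{equation}
\label{eq-radial}
(D-\ell)(D+\ell+1)f+(2\gamma r+\lambda r^2)f=0 ,
\end{equation}
and $\Sol(\lambda)$ is spanned by these products.

The only finite singular point of \eqref{eq-radial} is a regular one at $r=0$, with exponents $\ell$ and $-\ell-1$. By the theorem of Fuchs and Frobenius \cite[Ch.~X]{WW} there is a basis of solutions of the form
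\begin{equation}
\label{eq-FG}
\begin{aligned}
F_{\ell,\lambda}&=r^\ell(1+\cdots),\\
G_{\ell,\lambda}&=r^{-\ell-1}(1+\cdots)+C_\ell(\lambda)\,F_{\ell,\lambda}\log r ,
\end{aligned}
\end{equation}
where $C_\ell(\lambda)$ is a constant and the parentheses denote entire functions of $r$ with value $1$ at $r=0$. The solution $F_{\ell,\lambda}$ is unique, and $G_{\ell,\lambda}$ is unique modulo $F_{\ell,\lambda}$. The Taylor coefficients $a_m$ of $F_{\ell,\lambda}$ satisfy
\[
(m-\ell)(m+\ell+1)\,a_m=-2\gamma a_{m-1}-\lambda a_{m-2}\qquad(m>\ell),
\]
so they are real polynomials in $\lambda$.

The products $F_{\ell,\lambda}Y$ span $\RegSol(\lambda)$, and the classes of the products $G_{\ell,\lambda}Y$ span $\SingSol(\lambda)$. In both spaces each $W_\ell$ occurs once.

\begin{defn}
We denote by $\RegSolFam$ the free $\O$-module spanned by the sections $F_\ell Y\colon\lambda\mapsto F_{\ell,\lambda}Y$, for $\ell\ge0$ and $Y\in W_\ell$. We denote by $\SingSolFam$ the free $\O$-module spanned by the sections $G_\ell Y\colon\lambda\mapsto[G_{\ell,\lambda}Y]\in\SingSol(\lambda)$.
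\end{defn}

Evaluation at $\lambda$ identifies the fibers of these modules with $\RegSol(\lambda)$ and $\SingSol(\lambda)$.

\subsection{The family of regular solutions}

In polar coordinates,
\begin{equation}
\label{eq-polar}
\partial_j=\omega_j\partial_r+r^{-1}X_j ,
\end{equation}
where $X_j$ is a vector field on $S^2$ with polynomial coefficients.

\begin{theorem}
\label{thm-regular}
The module $\RegSolFam$ is invariant under $\g$, and so it is an algebraic family of Harish-Chandra modules. In particular each $\RegSol(\lambda)$ is a submodule of $\Sol(\lambda)$.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the space of everywhere convergent series $\sum_{m\ge0}s_m(\lambda,\omega)r^m$ in which each $s_m$ is a polynomial in $\lambda$ and $\omega$, with degree in $\omega$ bounded independently of $m$. We claim that
\[
\RegSolFam=\{\,\psi\in\mathcal S: T\psi=\lambda\psi\,\}.
\]
The left side is contained in the right because the coefficients $a_m$ are polynomials. Conversely, a solution $\psi\in\mathcal S$ is bounded near the origin for each $\lambda$, and so it is a finite sum $\sum F_{\ell,\lambda}Y_\ell(\lambda)$ with $Y_\ell(\lambda)\in W_\ell$. Here $Y_\ell(\lambda)$ is the $W_\ell$-component of $s_\ell$, so it is polynomial in $\lambda$. This proves the claim.

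The operator $D$ maps $\mathcal S$ into $r\mathcal S$, and by \eqref{eq-polar} the operator $\partial_j$ maps $r\mathcal S$ into $\mathcal S$. So if $\psi\in\RegSolFam$, then
\[
iR_j\psi=\partial_jD\psi+(\gamma+\lambda r)\,\omega_j\psi
\]
belongs to $\mathcal S$. It is a solution because $R_j$ commutes with $T$.
\end{proof}

The following fact will supply all of our uniqueness statements.

\begin{lemma}
\label{lem-lowering}
If $\ell\ge1$ and $0\ne Y\in W_\ell$, then for some $j$ the function $R_j(F_{\ell,\lambda}Y)$ has a nonzero component of type $W_{\ell-1}$. Consequently every nonzero submodule of $\RegSol(\lambda)$ contains $F_{0,\lambda}$.
\end{lemma}

\begin{proof}
The leading term of $F_{\ell,\lambda}Y$ is the harmonic polynomial $P=r^\ell Y$. By \eqref{eq-R},
\[
iR_j(F_{\ell,\lambda}Y)=\ell\,\partial_jP+O(r^\ell).
\]
The polynomial $\partial_jP$ is harmonic and homogeneous of degree $\ell-1$, and it is nonzero for some $j$. The second assertion follows because a submodule contains the isotypical components of its elements.
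\end{proof}

\subsection{The Wronskian and the family of singular solutions}

For $\varphi,\psi\in\Sol(\lambda)$ define
\[
\Wr(\varphi,\psi)=\frac{r^2}{4\pi}\int_{S^2}\bigl(\partial_r\varphi\cdot\psi-\varphi\cdot\partial_r\psi\bigr)\,d\omega .
\]
This form is antisymmetric and $K$-invariant, and by Green's formula it does not depend on $r$. Write $(Y,Z)=\frac1{4\pi}\int_{S^2}YZ\,d\omega$. Letting $r\to0$ we find that $\Wr$ vanishes on $\RegSol(\lambda)\times\RegSol(\lambda)$, and that
\begin{equation}
\label{eq-dual-bases}
\Wr(G_{\ell,\lambda}Y,F_{m,\lambda}Z)=-(2\ell+1)(Y,Z)\qquad(Y\in W_\ell,\ Z\in W_m).
\end{equation}
Both sides are zero if $\ell\ne m$. So $\Wr$ pairs $\SingSol(\lambda)$ nondegenerately with $\RegSol(\lambda)$.

The \emph{$\theta$-twisted dual} of $\RegSolFam$ is the space of $K$-finite $\O$-linear maps $\xi\colon\RegSolFam\to\O$, with the action $(X\xi)(\psi)=-\xi(\theta(X)\psi)=\xi(X^t\psi)$.

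\begin{theorem}
\label{thm-singular}
The module $\SingSolFam$ is an algebraic family of Harish-Chandra modules, and $\varphi\mapsto\Wr(\varphi,\cdot\,)$ is an isomorphism from it to the $\theta$-twisted dual of $\RegSolFam$.
\end{theorem}

We shall deduce this from two lemmas. From now on $\chi$ denotes a smooth, compactly supported, radial function on $\R^3$ that is equal to $1$ near the origin.

\begin{lemma}
\label{lem-transpose}
If $X\in\g$ and $\varphi,\psi\in\Sol(\lambda)$, then $\Wr(X\varphi,\psi)=\Wr(\varphi,X^t\psi)$.
\end{lemma}

\begin{proof}
The function $(T-\lambda)(\chi\varphi)$ has compact support in $\R^3_0$. Green's formula on the exterior of a small ball gives
\[
4\pi\Wr(\varphi,\psi)=\int_{\R^3_0}(T-\lambda)(\chi\varphi)\cdot\psi\,dx .
\]
Since $X$ commutes with $T$, it follows that
\[
4\pi\bigl(\Wr(\varphi,X^t\psi)-\Wr(X\varphi,\psi)\bigr)
=\int_{\R^3_0}(T-\lambda)\bigl([X,\chi]\varphi\bigr)\cdot\psi\,dx .
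\]
But $[X,\chi]\varphi$ also has compact support in $\R^3_0$. So we may move $T-\lambda$ onto $\psi$, and the integral is zero.
\end{proof}

\begin{lemma}
\label{lem-criterion}
Suppose that $\varphi_\lambda\in\SingSol(\lambda)$ is given for all $\lambda$ in an uncountable subset of $\C$. Then $\varphi$ is the restriction of a \textup{(}unique\textup{)} element of $\SingSolFam$ if and only if $\Wr(\varphi_\lambda,\psi_\lambda)$ is polynomial in $\lambda$ for every $\psi\in\RegSolFam$.
\end{lemma}

\begin{proof}
Choose a basis for each $W_\ell$. By \eqref{eq-dual-bases}, the Wronskians are polynomials exactly when the coordinates of $\varphi_\lambda$ in the basis $[G_{\ell,\lambda}Y]$ are polynomials. Only finitely many of these polynomials can be nonzero, since otherwise $\varphi_\lambda$ would fail to be $K$-finite for all but countably many $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-singular}]
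Let $\varphi\in\SingSolFam$ and $X\in\g$. For every $\psi\in\RegSolFam$ the function $\Wr(X\varphi,\psi)=\Wr(\varphi,X^t\psi)$ is a polynomial, by Theorem~\ref{thm-regular}. So $X\varphi\in\SingSolFam$ by Lemma~\ref{lem-criterion}. The map to the twisted dual is equivariant by Lemma~\ref{lem-transpose}, and bijective by \eqref{eq-dual-bases}.
\end{proof}

\section{The Logarithmic Term and the Jantzen Quotients}
\label{sec-jantzen}

In this section we shall construct the intertwining operator and prove the main theorem. Both computations that we need come from one substitution. If $\lambda=-\kappa^2$ and $f=e^{-\kappa r}g$, then the radial equation \eqref{eq-radial} becomes
\[
\tag{$*$}
(D-\ell)(D+\ell+1)g=2r\bigl(\kappa(D+1)-\gamma\bigr)g .
\]

\subsection{The intertwining operator}

By a \emph{Laurent series} we shall mean a convergent series in $r$, with finitely many negative powers, whose coefficients are polynomials in $\omega$ of bounded degree. By \eqref{eq-FG}, every $\varphi\in\Sol(\lambda)$ may be written as
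\[
\varphi=\varphi_0+\varphi_1\log r ,
\]
where $\varphi_0$ and $\varphi_1$ are Laurent series. They are unique because $\log r$ is not meromorphic. Moreover $\varphi_1$ is a regular solution, and it is zero if $\varphi$ is regular.

\begin{defn}
We define $\A_\lambda\colon\SingSol(\lambda)\to\RegSol(\lambda)$ by
\[
\A_\lambda[\varphi]=-\frac{1}{2\gamma}\,\varphi_1 .
\]
\end{defn}

\begin{theorem}
\label{thm-intertwiner}
The maps $\A_\lambda$ define a morphism of algebraic families $\A\colon\SingSolFam\to\RegSolFam$. For $Y\in W_\ell$ it is given by $\A(G_\ell Y)=c_\ell F_\ell Y$, where
\begin{equation}
\label{eq-c}
c_\ell(\lambda)=\frac{4^\ell}{(2\ell)!\,(2\ell+1)!}\prod_{n=1}^{\ell}\bigl(\gamma^2+n^2\lambda\bigr).
\end{equation}
In particular $\A_\lambda$ is invertible unless $\lambda=-\gamma^2/n^2$ for an integer $n\ge1$. Every morphism from $\SingSolFam$ to $\RegSolFam$ is a polynomial multiple of $\A$.
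\end{theorem}

\begin{proof}
The map $\A_\lambda$ is clearly $K$-equivariant. Each $X\in\g$ is a polynomial in the operators $\partial_j$, $x_j$ and $1/r$. So by \eqref{eq-polar} and the Leibniz rule, $X$ preserves Laurent series and
\[
X(\varphi_0+\varphi_1\log r)=(\text{a Laurent series})+(X\varphi_1)\log r .
\]
That is, $\A_\lambda$ commutes with $X$.

To compute it, choose $\kappa$ with $\kappa^2=-\lambda$ and write
\[
e^{\kappa r}G_{\ell,\lambda}=\sum_{m\ge-\ell-1}b_mr^m+C_\ell(\lambda)\,(r^\ell+\cdots)\log r ,
\qquad b_{-\ell-1}=1 .
\]
Insert this into $(*)$ and compare the coefficients of $r^{-\ell},\dots,r^\ell$. Since $(D-\ell)(r^\ell\log r)=r^\ell$, we obtain
\[
\begin{aligned}
(m-\ell)(m+\ell+1)\,b_m&=2(\kappa m-\gamma)\,b_{m-1}\qquad(-\ell\le m<\ell),\\
(2\ell+1)\,C_\ell(\lambda)&=2(\kappa\ell-\gamma)\,b_{\ell-1}.
\end{aligned}
\]
Therefore
\[
(2\ell)!\,(2\ell+1)!\,C_\ell(\lambda)=\prod_{m=-\ell}^{\ell}2(\kappa m-\gamma)
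=-2\gamma\cdot4^\ell\prod_{n=1}^{\ell}\bigl(\gamma^2+n^2\lambda\bigr).
\]
This proves \eqref{eq-c}. Since each $c_\ell$ is a polynomial, $\A$ maps $\SingSolFam$ into $\RegSolFam$.

Finally, any morphism $\mathcal B$ sends $G_0$ to $qF_0$ for some $q\in\O$. In each fiber, the image of $\mathcal B-q\A$ is a submodule with no nonzero $K$-fixed vector. It is zero by Lemma~\ref{lem-lowering}.
\end{proof}

\subsection{Physical solutions}

For completeness we include the classical determination of the physical solutions.

\begin{proposition}
\label{prop-physical}
Let $\lambda\in\R$. If $\lambda\ge0$, then $\PhysSol(\lambda)=\RegSol(\lambda)$. If $\lambda=-\gamma^2/n^2$ for an integer $n\ge1$, then $\PhysSol(\lambda)$ is the sum of the $K$-types $\ell<n$ in $\RegSol(\lambda)$. In all other cases $\PhysSol(\lambda)=0$.
\end{proposition}

\begin{proof}
As $\PhysSol(\lambda)$ is $K$-invariant, we need only decide when $F_{\ell,\lambda}$ tends to zero at infinity.

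Suppose that $\lambda\ge0$. The function $u=rF_{\ell,\lambda}$ is real and satisfies $u''+Qu=0$, where $Q=\lambda+2\gamma/r-\ell(\ell+1)/r^2$. For large $r$ we have $Q\ge\gamma/r$ and $Q'<0$, so that
\[
\bigl((u')^2+Qu^2\bigr)'=Q'u^2\le0 .
\]
Hence $Qu^2$ is bounded at infinity, and $F_{\ell,\lambda}=O(r^{-1/2})$.

Suppose that $\lambda=-\kappa^2$ with $\kappa>0$, and write $e^{\kappa r}F_{\ell,\lambda}=\sum_{m\ge\ell}b_mr^m$. By $(*)$,
\[
(m-\ell)(m+\ell+1)\,b_m=2(\kappa m-\gamma)\,b_{m-1}\qquad(m>\ell).
\]
If $\gamma/\kappa$ is an integer greater than $\ell$, then the series terminates and $F_{\ell,\lambda}$ decays exponentially. Otherwise no $b_m$ is zero, and $mb_m/b_{m-1}\to2\kappa$. So for large $m$ the $b_m$ have constant sign and $|b_m|\ge(3\kappa/2)^m/m!$. It follows that $|F_{\ell,\lambda}|\to\infty$.
\end{proof}

\subsection{Jantzen quotients and their Hermitian forms}

We shall use the Jantzen filtration in the form given in \cite[Sec.~4]{BHSb}. Fix $\lambda_0\in\C$, and for $p\ge0$ let
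\[
J^p=\bigl\{\,\psi\in\RegSolFam:(\lambda-\lambda_0)^p\psi\in\A(\SingSolFam)\,\bigr\}.
\]
The images of the submodules $J^p$ in $\RegSol(\lambda_0)$ form an increasing filtration, which we take to be zero for $p<0$. Its successive quotients $M_p$ are the \emph{Jantzen quotients}. Replacing $\A$ by another nonzero intertwining operator only shifts the index $p$, by Theorem~\ref{thm-intertwiner}.

Call a Hermitian form on a module \emph{invariant} if it is $K$-invariant and the $L_j$ and $R_j$ are skew-adjoint for it. A module is \emph{infinitesimally unitary} if it has an invariant inner product.

\begin{theorem}
\label{thm-main}
Let $\lambda_0\in\C$. The fiber $\RegSol(\lambda_0)$ has a nonzero infinitesimally unitary Jantzen quotient if and only if $\lambda_0$ lies in the physical spectrum
\[
\{-\gamma^2/n^2:n=1,2,\dots\}\cup[0,\infty).
\]
In that case $M_0$ is the only such quotient, and it is equal to $\PhysSol(\lambda_0)$. Up to a positive scalar, the only invariant inner product on it is the Jantzen form \eqref{eq-jantzen-form} below.
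\end{theorem}

\begin{proof}
The image of $\A$ is spanned over $\O$ by the sections $c_\ell F_\ell Y$. So $M_p$ consists of those $K$-types $\ell$ for which $c_\ell$ vanishes to order exactly $p$ at $\lambda_0$. By \eqref{eq-c}, if $\lambda_0=-\gamma^2/n^2$, then $M_0$ has the $K$-types $\ell<n$ and $M_1$ has the $K$-types $\ell\ge n$. For every other $\lambda_0$ we have $M_0=\RegSol(\lambda_0)$.

If $\lambda_0$ is not real, then $M_0$ is not infinitesimally unitary, because $[R_1,R_2]=\lambda_0L_3$ and $L_3\ne0$ cannot both be skew-adjoint. So let $\lambda_0$ be real. Given $\psi,\psi'\in J^p$, write $(\lambda-\lambda_0)^p\psi=\A\varphi$ and set
\begin{equation}
\label{eq-jantzen-form}
\langle\psi,\psi'\rangle=-\Wr\bigl(\varphi_{\lambda_0},\overline{\psi'_{\lambda_0}}\bigr).
\end{equation}
By \eqref{eq-dual-bases} this descends to a nondegenerate Hermitian form on $M_p$. Distinct $K$-types are orthogonal, and on the $K$-type $\ell$ the form is
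\begin{equation}
\label{eq-form-value}
\langle F_{\ell,\lambda_0}Y,F_{\ell,\lambda_0}Z\rangle
=(2\ell+1)\,(Y,\overline Z)\lim_{\lambda\to\lambda_0}\frac{(\lambda-\lambda_0)^p}{c_\ell(\lambda)} .
\end{equation}
Since $\A$ commutes with $\g$, Lemma~\ref{lem-transpose} gives $\langle X\psi,\psi'\rangle=\langle\psi,X^*\psi'\rangle$. As $L_j^*=-L_j$ and $R_j^*=-R_j$, the form is invariant.

By Schur's lemma, any other invariant Hermitian form on $M_p$ is $\langle B\,\cdot\,,\cdot\,\rangle$, where $B$ commutes with $\g$ and acts by a scalar on each $K$-type. The $K$-types of $M_p$ are consecutive, so Lemma~\ref{lem-lowering} shows that these scalars are all equal. Thus $M_p$ is infinitesimally unitary exactly when \eqref{eq-jantzen-form} is definite, and the inner product is then unique up to a scalar.

Now $c_\ell/c_{\ell-1}$ is a positive multiple of $\gamma^2+\ell^2\lambda$. So by \eqref{eq-form-value} the form is definite if and only if
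\[
\gamma^2+\ell^2\lambda_0>0\quad\text{whenever both $\ell-1$ and $\ell$ occur in $M_p$}.
\]
This holds if $\lambda_0\ge0$, and it holds for $M_0$ if $\lambda_0=-\gamma^2/n^2$. In these cases the form is positive, since $c_0=1$. In all remaining cases $\lambda_0<0$ and arbitrarily large $\ell$ occur, so the condition fails. Comparison with Proposition~\ref{prop-physical} completes the proof.
\end{proof}

\section{Limiting Absorption}
\label{sec-absorption}

In this section we shall show that $\A$ is, up to a scalar factor, the jump of the decaying solutions across the positive real axis. We shall use Kato's theorem that $T$ is self-adjoint on the Sobolev space $H^2(\R^3)$ \cite[Ch.~V, Thm.~5.4]{Kato}, and the Sobolev embedding $H^2(\R^3)\subseteq L^\infty(\R^3)$.

\subsection{Families of Kodaira type}

Let $\Sol_0(\lambda)$ and $\Sol_\infty(\lambda)$ consist of the elements of $\Sol(\lambda)$ that agree with a function in $H^2(\R^3)$ near $0$ and near $\infty$, respectively.

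\begin{lemma}
\label{lem-splitting}
The space $\Sol_0(\lambda)$ is equal to $\RegSol(\lambda)$, and $\Sol_\infty(\lambda)$ is a submodule of $\Sol(\lambda)$. If $\lambda\notin\Spec(T)$, then $\Sol(\lambda)=\Sol_0(\lambda)\oplus\Sol_\infty(\lambda)$.
\end{lemma}

\begin{proof}
Elements of $\Sol_0(\lambda)$ are bounded near $0$ by the Sobolev embedding. Conversely, $F_{\ell,\lambda}Y$ is a polynomial in $x$ times an entire function of $r$. Near $0$ its first derivatives are bounded and its second derivatives are $O(1/r)$, so it is locally in $H^2$.

Let $V\in\Sol_\infty(\lambda)$. Each $\partial_aV$ is $K$-finite and lies in $H^1$ near infinity. So does $L_b\partial_aV$, since it is a linear combination of rotations of $\partial_aV$. By \eqref{eq-generators}, $R_jV$ lies in $H^1$ near infinity. As it is a solution, the Laplacian of $(1-\chi)R_jV$ is square-integrable, and so $R_jV\in\Sol_\infty(\lambda)$.

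Let $\lambda\notin\Spec(T)$. The two subspaces meet in zero, since a nonzero common element would be an eigenvector of $T$. Given $\varphi\in\Sol(\lambda)$, let $h\in C_c^\infty(\R^3_0)$ be the function $(T-\lambda)(\chi\varphi)$, computed on $\R^3_0$, and put
\[
V=\chi\varphi-(T-\lambda)^{-1}h .
\]
This is a $K$-finite solution on $\R^3_0$, smooth by elliptic regularity. Since $(T-\lambda)^{-1}h\in H^2(\R^3)$, we have $V\in\Sol_\infty(\lambda)$ and $\varphi-V\in\Sol_0(\lambda)$.
\end{proof}

\begin{defn}
A family of solutions $V_\lambda\in\Sol_\infty(\lambda)$, for $\lambda\notin\Spec(T)$, is of \emph{Kodaira type} if $\Wr(V_\lambda,\psi_\lambda)$ is polynomial in $\lambda$ for every $\psi\in\RegSolFam$.
\end{defn}

By Lemmas~\ref{lem-splitting} and~\ref{lem-criterion}, passing to classes in $\SingSol(\lambda)$ is an isomorphism of $(\g,\BK)$-modules from the space of families of Kodaira type to $\SingSolFam$.

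\subsection{Boundary values on the positive axis}

We can now compute the jump.

\begin{theorem}
\label{thm-absorption}
Let $V$ be the family of Kodaira type that corresponds to $\varphi\in\SingSolFam$. For every $\lambda>0$ the limits $V^\pm_\lambda=\lim_{\varepsilon\to0+}V_{\lambda\pm i\varepsilon}$ exist in $C^\infty(\R^3_0)$ and belong to $\Sol(\lambda)$. They satisfy
\[
V^+_\lambda-V^-_\lambda=w(\lambda)\,(\A\varphi)_\lambda,
\qquad\text{where}\quad
w(\lambda)=\frac{4\pi i\gamma}{1-e^{-2\pi\gamma/\sqrt\lambda}} .
\]
For $\varphi=G_0$ one has $\Wr(V^+_\lambda,V^-_\lambda)=w(\lambda)$.
\end{theorem}

\begin{proof}
By $\O$-linearity we may assume that $\varphi=G_\ell Y$. Let $\kappa$ be a non-real number such that $\nu=\gamma/\kappa$ has $|\operatorname{Re}\nu|<1$. Using principal powers and integrating along a horizontal ray, define
\[
\Phi_\kappa(t)=(t-\kappa)^{\ell-\nu}(t+\kappa)^{\ell+\nu},
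\qquad
v_\kappa(r)=\frac{r^\ell}{(2\ell)!}\int_\kappa^{\kappa+\infty}e^{-rt}\,\Phi_\kappa(t)\,dt .
\]
By dominated convergence, $v_\kappa$ depends continuously on $\kappa$ in $C^\infty(0,\infty)$.

For $f=r^\ell g$ and $\lambda=-\kappa^2$, the radial equation \eqref{eq-radial} reads
\[
rg''+2(\ell+1)g'+(2\gamma-\kappa^2r)g=0 .
\]
Applying the operator on the left to $e^{-rt}\Phi_\kappa(t)$ gives $-\partial_t\bigl(e^{-rt}(t^2-\kappa^2)\Phi_\kappa(t)\bigr)$, whose integral over the ray is zero. So $v_\kappa$ solves \eqref{eq-radial}. Since $\Phi_\kappa(t)\sim t^{2\ell}$ at infinity, $v_\kappa(r)\sim r^{-\ell-1}$ as $r\to0$, and so $v_\kappa Y$ represents $\varphi$ at $-\kappa^2$. If $\operatorname{Re}\kappa>0$, then $v_\kappa$ and its derivatives decay exponentially. In that case, therefore, $V_{-\kappa^2}=v_\kappa Y$.

Now let $\lambda=k^2$ with $k>0$. The number $\kappa$ with $\operatorname{Re}\kappa>0$ and $-\kappa^2=\lambda\pm i\varepsilon$ tends to $\mp ik$ as $\varepsilon\to0+$. So the limits exist, and $V^\pm_\lambda=v_{\mp ik}Y$. Writing $\eta=\gamma/k$, we have
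\[
\Phi_{ik}(t)=\Phi_{-ik}(t)=(t+ik)^{\ell-i\eta}(t-ik)^{\ell+i\eta}.
\]
Call this function $\Phi$. It is holomorphic for $\operatorname{Re}t>0$, and is $O(1+|t|^{2\ell})$ there. Cauchy's theorem on the half-strip between the two rays gives
\[
v_{-ik}(r)-v_{ik}(r)=\frac{r^\ell}{(2\ell)!}\int_{-ik}^{ik}e^{-rt}\,\Phi(t)\,dt .
\]
This solution is bounded near $r=0$, so it is $F_{\ell,\lambda}$ times its coefficient of $r^\ell$. Substituting $t=ik(2y-1)$, we find that the coefficient is
\[
\frac{i(2k)^{2\ell+1}e^{\pi\eta}}{(2\ell)!}\int_0^1y^{\ell-i\eta}(1-y)^{\ell+i\eta}\,dy
=\frac{i(2k)^{2\ell+1}e^{\pi\eta}}{(2\ell)!\,(2\ell+1)!}\,\bigl|\Gamma(\ell+1+i\eta)\bigr|^2 .
\]
Since
\[
\bigl|\Gamma(\ell+1+i\eta)\bigr|^2=\frac{\pi\eta}{\sinh\pi\eta}\prod_{n=1}^{\ell}(n^2+\eta^2),
\]
this is equal to $w(\lambda)c_\ell(\lambda)$, as required. Finally, for $\varphi=G_0$,
\[
\Wr(V^+_\lambda,V^-_\lambda)=\Wr(V^+_\lambda-V^-_\lambda,V^-_\lambda)
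=w(\lambda)\Wr(F_{0,\lambda},G_{0,\lambda})=w(\lambda). \qedhere
\]
\end{proof}

An element of $\RegSolFam$ is determined by its values at positive $\lambda$. So the map $V\mapsto(V^+-V^-)/w$ is a well-defined morphism of algebraic families, and it is the intertwining operator $\A$.

\begin{remark}
The closing remark in the arXiv version of \cite{HS} gives $w(\lambda)$ with the opposite sign in the exponent. The sign above is the one that agrees with the earlier formula in that paper expressing $w(\lambda)$ as a positive multiple of $i$.
\end{remark}

\begin{thebibliography}{GJMS92}

\bibitem[Bar36]{Bargmann}
V.~Bargmann.
\newblock Zur Theorie des Wasserstoffatoms.
\newblock {\em Z. Phys.}, 99:576--582, 1936.

\bibitem[BHS20a]{BHSa}
J.~Bernstein, N.~Higson, and E.~Subag.
\newblock Algebraic families of Harish-Chandra pairs.
\newblock {\em Int. Math. Res. Not. IMRN}, (15):4776--4808, 2020.

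\bibitem[BHS20b]{BHSb}
J.~Bernstein, N.~Higson, and E.~Subag.
\newblock Contractions of representations and algebraic families of Harish-Chandra modules.
\newblock {\em Int. Math. Res. Not. IMRN}, (11):3494--3520, 2020.

\bibitem[BS26a]{BSa}
J.~Bernstein and E.~Subag.
\newblock A new model for the quantum mechanics of the hydrogen atom.
\newblock arXiv:2603.14969, 2026.

\bibitem[BS26b]{BSb}
J.~Bernstein and E.~Subag.
\newblock The Cartan-Schr\"odinger family of Lie algebras.
\newblock arXiv:2612.00281, 2026.

\bibitem[Chu18]{Chua}
C.-K. Chua.
\newblock Obtaining hydrogen energy wave functions using the Runge-Lenz vector.
\newblock arXiv:1805.01610, 2018.

\bibitem[DLMF]{DLMF}
{\em NIST Digital Library of Mathematical Functions}, Chapter 33: Coulomb functions.
\newblock \url{https://dlmf.nist.gov/33}.

\bibitem[Foc35]{Fock}
V.~Fock.
\newblock Zur Theorie des Wasserstoffatoms.
\newblock {\em Z. Phys.}, 98:145--154, 1935.

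\bibitem[GJMS92]{GJMS}
C.~R. Graham, R.~Jenne, L.~J. Mason, and G.~A.~J. Sparling.
\newblock Conformally invariant powers of the Laplacian. I. Existence.
\newblock {\em J. London Math. Soc. (2)}, 46:557--565, 1992.

\bibitem[GZ03]{GZ}
C.~R. Graham and M.~Zworski.
\newblock Scattering matrix in conformal geometry.
\newblock {\em Invent. Math.}, 152:89--118, 2003.

\bibitem[Hal13]{Hall}
B.~C. Hall.
\newblock {\em Quantum theory for mathematicians}.
\newblock Springer, New York, 2013.

\bibitem[HS22]{HS}
N.~Higson and E.~Subag.
\newblock Families of symmetries and the hydrogen atom.
\newblock {\em Adv. Math.}, 408:108586, 2022.
\newblock arXiv:1908.01905.

\bibitem[IH51]{IH}
L.~Infeld and T.~E. Hull.
\newblock The factorization method.
\newblock {\em Rev. Modern Phys.}, 23:21--68, 1951.

\bibitem[Kat76]{Kato}
T.~Kato.
\newblock {\em Perturbation theory for linear operators}.
\newblock Springer-Verlag, Berlin-New York, second edition, 1976.

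\bibitem[Kod49]{Kodaira}
K.~Kodaira.
\newblock The eigenvalue problem for ordinary differential equations of the second order and Heisenberg's theory of $S$-matrices.
\newblock {\em Amer. J. Math.}, 71:921--945, 1949.

\bibitem[LHZ99]{LHZ}
Y.-F. Liu, W.-J. Huo, and J.~Zeng.
\newblock Connection between closeness of classical orbits and the factorization of radial Schr\"odinger equation.
\newblock arXiv:hep-ph/9911217, 1999.

\bibitem[LL58]{LL}
L.~D. Landau and E.~M. Lifshitz.
\newblock {\em Quantum mechanics: non-relativistic theory}.
\newblock Pergamon Press, London, 1958.

\bibitem[Mel95]{Melrose}
R.~B. Melrose.
\newblock {\em Geometric scattering theory}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem[Pau26]{Pauli}
W.~Pauli.
\newblock \"Uber das Wasserstoffspektrum vom Standpunkt der neuen Quantenmechanik.
\newblock {\em Z. Phys.}, 36:336--363, 1926.

\bibitem[Sub18]{Subag}
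E.~M. Subag.
\newblock Symmetries of the hydrogen atom and algebraic families.
\newblock {\em J. Math. Phys.}, 59:071702, 2018.

\bibitem[WW96]{WW}
E.~T. Whittaker and G.~N. Watson.
\newblock {\em A course of modern analysis}.
\newblock Cambridge University Press, Cambridge, 1996.
\newblock Reprint of the fourth (1927) edition.

\end{thebibliography}

\end{document}
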